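\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The writhe polynomial from the Alexander matrix by row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mellor's theorem \cite{me} that the Alexander polynomial $\Delta_0$ of a virtual knot determines its writhe polynomial. After the Alexander matrix is rescaled, adding up its rows produces the factor $1-uv$, and adding up its columns then produces the writhe polynomial. The same matrix also gives Mellor's formula for the second order writhe polynomial.
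\end{abstract}

\maketitle

\section{Introduction}

Among the invariants of Kauffman's virtual knots \cite{ka} are two polynomials which vanish on classical knots. The {\em writhe polynomial} $W_K(t)$, or affine index polynomial \cite{cg, ka2, st}, is a signed count of crossings according to their indices. The {\em Alexander polynomial} $\Delta_0(K)(u,v)$ of Sawollek \cite{sa} and Silver and Williams \cite{sw} is a determinant. Mellor \cite[Theorem 1]{me} discovered that dividing $\Delta_0(K)$ by $1-uv$, and then setting $u = t$ and $v = t^{-1}$, gives $-W_K(t)$.

The two earlier proofs that we know of both work by finding the nonzero terms of the determinant. Mellor matches these terms with alternating sets of crossings, and evaluates each one on a smoothed diagram. Kauffman \cite{ka3} gave a more concise proof, stated up to units, which keeps only the terms that are needed. He evaluates the determinant with the entries $1-(uv)^{\pm 1}$ deleted, and extracts the writhe from it by a geometric series. Then, for each crossing, he shows by a chain of forced choices that a certain minor has exactly one nonzero term, identifies that term with a loop in the diagram, and computes its sign.

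In this paper we replace the search for terms by three elementary operations: rescale the matrix, add up the rows, and add up the columns. The only determinant left to evaluate is triangular, with 1's on the diagonal. No permutations or their signs appear, curls need no special treatment, and the writhe of the diagram needs no separate computation. We obtain the identity exactly, including its sign, and divisibility by $1-uv$ comes out along the way.

The tools are familiar ones. We rescale using the integer labeling of arcs due to Cheng and Kauffman \cite{ch, ka2}; it was observed in \cite{ka3} that the Alexander relations reproduce this labeling when $uv = 1$. Diagonal changes of basis have been applied to these invariants before (compare \cite[Theorem 4.5]{bo}). Adding up rows and columns is the standard way to handle the Laplacian of a graph, and our use of it is in the spirit of Hosokawa's work relating the Alexander polynomial of a classical link to linking numbers \cite{ho}.

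Section \ref{S:virtual} fixes notation for Gauss diagrams and indices. In Section \ref{S:alexander} we recall the Alexander matrix and rescale it, and in Section \ref{S:writhe} we prove Mellor's theorem. Section \ref{S:2writhe}, which is not needed for that proof, carries the computation one order further to recover \cite[Theorem 2]{me}.

\section{Virtual knots} \label{S:virtual}

Let $D$ be a diagram of an oriented virtual knot $K$, with $n \geq 1$ classical crossings (add a curl if there are none). In the Gauss diagram of $D$, each classical crossing is a chord of an oriented circle. Number the endpoints of the chords $1, \dots, 2n$ in order around the circle, reading these numbers modulo $2n$. A chord $c$ has a sign $\e(c) = \pm 1$, an over-crossing endpoint $p_c$ and an under-crossing endpoint $q_c$. The {\em writhe} of $D$ is $\Wr(D) = \sum_c \e(c)$.

As in \cite{me}, give $p_c$ the sign $-\e(c)$ and $q_c$ the sign $\e(c)$. The {\em index} $\Ind(c)$ is the sum of the signs on the open arc of the circle running from $p_c$ to $q_c$. Let $s_k$ be the sign of endpoint $k$, and put $\lambda_k = s_1 + \cdots + s_{k-1}$. The $2n$ signs add to zero, so $\lambda_k$ is well defined for $k$ modulo $2n$. Since the signs at the two ends of $c$ cancel, we have
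\begin{equation} \label{E:labels}
\lambda_{p_c+1} - \lambda_{p_c} = -\e(c), \qquad \lambda_{q_c+1} - \lambda_{q_c} = \e(c), \qquad \lambda_{q_c+1} - \lambda_{p_c} = \Ind(c).
\end{equation}

\section{Alexander polynomial} \label{S:alexander}

We use the definition in \cite[Section 3]{me}, which comes from \cite{sa, sw}. The endpoints cut the circle into $2n$ arcs, and $\Delta_0(D)(u,v) = \det(M-P)$, where $M$ and $P$ have rows and columns indexed by the arcs. In the row of a given arc, $P$ has a 1 in the column of the next arc and 0's elsewhere. The matrix $M$ has one block for each crossing, indexed by the two incoming arcs. According to the sign of the crossing, this block is
$$M_+ = \begin{pmatrix} u^{-1} & 1-(uv)^{-1} \\ 0 & v^{-1} \end{pmatrix} \qquad \text{or} \qquad M_- = \begin{pmatrix} v & 0 \\ 1-uv & u \end{pmatrix},$$
with the under-crossing arc listed first in $M_+$ and second in $M_-$. The knot invariant $\Delta_0(K)$ is $\Delta_0(D)$ times a normalizing power of $uv$.

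Renumbering the arcs permutes rows and columns together and does not affect the determinant. So we let arc $k$ be the arc that ends at endpoint $k$. Write $e_1, \dots, e_{2n}$ for the standard row vectors, and put $z_c = 1-(uv)^{-\e(c)}$. For a crossing $c$ of either sign, with $p = p_c$ and $q = q_c$, rows $p$ and $q$ of $M-P$ are
\begin{equation} \label{E:rows}
v^{-\e(c)} e_p - e_{p+1} \qquad \text{and} \qquad u^{-\e(c)} e_q - e_{q+1} + z_c\, e_p.
\end{equation}
These expressions remain correct at a curl, where two subscripts may agree.

\begin{lem} \label{L:rescale}
$\Delta_0(D) = \det N$, where for each crossing $c$, rows $p = p_c$ and $q = q_c$ of $N$ are
$$(e_p - e_{p+1}) - z_c\, e_p \qquad \text{and} \qquad (e_q - e_{q+1}) + z_c\, u^{\Ind(c)} e_p.$$
\end{lem}
\begin{proof}
For every $k$, multiply row $k$ of $M-P$ by $u^{\lambda_{k+1}}$ and column $k$ by $u^{-\lambda_k}$. These factors have product 1, so the determinant is unchanged. The terms $-e_{p+1}$ and $-e_{q+1}$ in \eqref{E:rows} are also unchanged. By \eqref{E:labels}, the other three coefficients become $(uv)^{-\e(c)} = 1 - z_c$, $1$ and $z_c u^{\Ind(c)}$, in that order.
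\end{proof}

\section{Writhe polynomial} \label{S:writhe}

With the normalization of \cite[Section 4]{me}, the writhe polynomial is
$$W_K(t) = \sum_c \e(c)\, t^{\Ind(c)} - \Wr(D) = \sum_c \e(c)\big(t^{\Ind(c)} - 1\big).$$

\begin{thm}[Mellor] \label{T:main}
For every virtual knot $K$ there is a Laurent polynomial $\Delta_0'(K)$ with $\Delta_0(K) = (1-uv)\Delta_0'(K)$, and
$$W_K(t) = -\Delta_0'(K)(t,t^{-1}).$$
\end{thm}
\begin{proof}
Powers of $uv$ become 1 at $(t,t^{-1})$, so we may work with $\Delta_0(D) = \det N$. Add all the other rows of $N$ to the last row. The vectors $e_k - e_{k+1}$ sum to zero, so the last row becomes
\begin{equation} \label{E:sum}
\sum_c z_c \big(u^{\Ind(c)} - 1\big)\, e_{p_c}.
\end{equation}
The quotient $z_c/(1-uv)$ is $-(uv)^{-1}$ if $c$ is positive and $1$ if $c$ is negative. So we can divide this row by $1-uv$, and the determinant of the resulting matrix is a Laurent polynomial $\Delta_0'(D) = \Delta_0(D)/(1-uv)$.

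Now set $u = t$ and $v = t^{-1}$. Then $z_c$ becomes $0$ and $z_c/(1-uv)$ becomes $-\e(c)$, so
$$\Delta_0'(D)(t,t^{-1}) = \det \begin{pmatrix} 1 & -1 & & \\ & \ddots & \ddots & \\ & & 1 & -1 \\ b_1 & \cdots & b_{2n-1} & b_{2n} \end{pmatrix}, \qquad \sum_k b_k = -\sum_c \e(c)\big(t^{\Ind(c)} - 1\big) = -W_K(t).$$
Add all the other columns to the last column, which becomes $(0, \dots, 0, -W_K(t))^T$. The upper left block of size $2n-1$ is triangular with 1's on the diagonal, so the determinant is $-W_K(t)$.
\end{proof}

\begin{example} \label{X:one}
Take the diagram with Gauss code U1$-$O2+U3+O1$-$O3+U2+. The labels $\lambda_1, \dots, \lambda_6$ are $0, -1, -2, -1, 0, -1$, and the three crossings have indices $0$, $1$ and $-1$. With $z = 1-uv$ and $y = 1-(uv)^{-1}$,
$$N = \begin{pmatrix}
1 & -1 & 0 & z & 0 & 0 \\
0 & 1-y & -1 & 0 & 0 & 0 \\
0 & 0 & 1 & -1 & yu^{-1} & 0 \\
0 & 0 & 0 & 1-z & -1 & 0 \\
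0 & 0 & 0 & 0 & 1-y & -1 \\
-1 & yu & 0 & 0 & 0 & 1
\end{pmatrix}.$$
The rows add up to $y\,(0,\ u-1,\ 0,\ 0,\ u^{-1}-1,\ 0)$, so $\Delta_0'(D)(t,t^{-1}) = 2 - t - t^{-1}$. This agrees with the value $\Delta_0(D) = (1-u)(1-v)(1-uv)(uv)^{-1}$ found in \cite[Example 1]{me}.
\end{example}

We can also read off the factorization of $\Delta_0$ due to Silver and Williams \cite{sw}, and with it Mellor's formula \cite[Corollary 2]{me} for the {\em odd writhe} $ow(K)$, the sum of the signs of the crossings of odd index.

\begin{cor}
There is a Laurent polynomial $\overline{\Delta}_0(K)$ with $\Delta_0(K) = (1-u)(1-v)(1-uv)\overline{\Delta}_0(K)$, and $ow(K) = 2\overline{\Delta}_0(K)(-1,-1)$.
\end{cor}
\begin{proof}
When $u = 1$, the row \eqref{E:sum} vanishes. When $v = 1$, the entries of each row in \eqref{E:rows} sum to zero. So $1-u$ and $1-v$ divide $\Delta_0(K)$, as does $1-uv$, and these are pairwise non-associate primes of $\Z[u^{\pm 1}, v^{\pm 1}]$. At $t = -1$, Theorem \ref{T:main} reads $-2\,ow(K) = -4\overline{\Delta}_0(K)(-1,-1)$.
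\end{proof}

\section{Second order writhe polynomial} \label{S:2writhe}

For distinct chords $c$ and $d$, let $\chi_{cd}$ be 1 if $p_d$ lies on the arc running from $q_c$ to $p_c$, and 0 otherwise. The {\em left over-index} of $c$ is $LO(c) = -\sum_{d \neq c} \e(d)\chi_{cd}$. The number $\eta_{cd} = \chi_{cd} + \chi_{dc} - 1$ is $1$ when the four endpoints have cyclic order $p_c, q_c, p_d, q_d$, is $-1$ when they have cyclic order $p_c, q_d, p_d, q_c$, and is 0 otherwise. These two orders are the configurations $A$ and $B$ of \cite{me}. Thus the second order writhe polynomial of $D$, defined in \cite[Section 5]{me}, is
\begin{align*}
V_D(t) = \frac{\Wr(D)(\Wr(D)+1)}{2} &+ \sum_c \e(c)\Big(LO(c) - \frac{1+\e(c)}{2}\Big) t^{\Ind(c)} \\
&+ \sum_{\{c,d\}} \e(c)\e(d)\,\eta_{cd}\, t^{\Ind(c)+\Ind(d)},
\end{align*}
where the last sum is over unordered pairs of distinct chords.

Put $z = 1-uv$; all congruences below are in $\Z[u^{\pm 1}, v^{\pm 1}]$. By Lemma \ref{L:rescale}, $N = I - P + E$, where every entry of $E$ is divisible by $z$. Let $C_l$ be the cofactor of $N$ at position $(2n,l)$. In inequalities we regard endpoints as integers from 1 to $2n$, and $[\,\cdot\,]$ is 1 or 0 as the enclosed statement is true or false.

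\begin{lem} \label{L:cofactor}
$C_l \equiv 1 + \sum_{i,j} E_{ij}\big([j \leq i] - [l \leq i]\big) \pmod{z^2}$.
\end{lem}
\begin{proof}
Let $T$ and $E'$ be the upper left blocks of size $2n-1$ in $I-P$ and $E$. Then $\det T = 1$ and $(T^{-1})_{ji} = [j \leq i]$, so
$$C_{2n} = \det(I + T^{-1}E') \equiv 1 + \tr(T^{-1}E') = 1 + \sum_{j \leq i < 2n} E_{ij} \pmod{z^2}.$$
This is the case $l = 2n$. For $l < 2n$, the sum $\sum_j N_{lj}C_j$ is a determinant with a repeated row, so $C_l = C_{l+1} - \sum_j E_{lj}C_j$. Hence every $C_j$ is 1 modulo $z$, and so $C_l \equiv C_{l+1} - \sum_j E_{lj} \pmod{z^2}$. The lemma follows by downward induction on $l$.
\end{proof}

\begin{thm}[Mellor] \label{T:second}
If $D$ is a diagram of $K$, then
$$\Delta_0(D) \equiv -W_K(u)\, z + V_D(u)\, z^2 \pmod{z^3}.$$
Equivalently, $\Phi(D) = \big(\Delta_0'(D) + W_K(u)\big)/(1-uv)$ satisfies $\Phi(D)(t,t^{-1}) = V_D(t)$.
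\end{thm}
\begin{proof}
Write $x_c = u^{\Ind(c)}$. Replacing the last row of $N$ by \eqref{E:sum} and expanding along it gives
$$\Delta_0(D) = \sum_c z_c (x_c - 1)\, C_{p_c}.$$
Modulo $z^3$, we may substitute the expression in Lemma \ref{L:cofactor} for each cofactor. The entries of $E$ are zero except for $E_{p_d p_d} = -z_d$ and $E_{q_d p_d} = z_d x_d$, and those with $d = c$ have coefficient 0 in the expression for $C_{p_c}$. So we get $\sum_c z_c(x_c-1)$, plus one term for each pair $\{c,d\}$.

Name the chords of a pair so that $p_c < p_d$. The function $[p_c \leq i] - [p_d \leq i]$ takes the values $1$, $0$, $\chi_{cd}$ and $1-\chi_{dc}$ at $i = p_c$, $p_d$, $q_c$ and $q_d$. So the term for this pair is $z_c z_d$ times
$$(x_d - 1)(\chi_{cd}x_c - 1) - (x_c - 1)(1-\chi_{dc})x_d = 1 - \chi_{cd}x_c - \chi_{dc}x_d + \eta_{cd}x_c x_d.$$
Since $z_c \equiv -\e(c)z - \frac{1+\e(c)}{2}z^2 \pmod{z^3}$, we find that $\Delta_0(D) + W_K(u)z$ is congruent to $z^2$ times
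$$\sum_c \frac{1+\e(c)}{2}(1 - x_c) + \sum_{\{c,d\}} \e(c)\e(d)\big(1 - \chi_{cd}x_c - \chi_{dc}x_d + \eta_{cd}x_c x_d\big).$$
Group this expression by degree in the $x$'s. The terms of degree zero add up to
$$\frac{n + \Wr(D)}{2} + \frac{\Wr(D)^2 - n}{2} = \frac{\Wr(D)(\Wr(D)+1)}{2}.$$
The coefficient of $x_c$ is $\e(c)LO(c) - \frac{1+\e(c)}{2} = \e(c)\big(LO(c) - \frac{1+\e(c)}{2}\big)$, and that of $x_c x_d$ is $\e(c)\e(d)\eta_{cd}$. So the expression is $V_D(u)$.
\end{proof}

\begin{example}
In Example \ref{X:one} the writhe is 1, the left over-indices are $-1$, $0$ and $1$, and the only pair with $\eta \neq 0$ consists of the second and third crossings, for which $\eta = -1$. So $V_D(t) = 1 + (1 - t) - 1 = 1-t$. On the other hand, putting $v = (1-z)u^{-1}$ in $\Delta_0(D)$ gives
$$\Delta_0(D) = \frac{z(1-u)(1 - u^{-1} + zu^{-1})}{1-z} \equiv (2 - u - u^{-1})\,z + (1-u)\,z^2 \pmod{z^3}.$$
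\end{example}

\end{document}
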